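\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete distinguishability of statistical ensembles of Hamiltonian quantum-classical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The question of which ensembles are physically distinct in the Hamiltonian theory of quantum-classical hybrids is studied for a finite-level system coupled to classical coordinates. It is proved that, for a generic smooth time-independent interaction, all of them are. The distribution of the classical variables alone, recorded over an arbitrarily short time interval, determines the whole probability measure on the hybrid phase space. For a sharp classical initial state with nonzero momentum, the evolution of the quantum statistical operator generically determines how the initial mixture was composed of pure states. Explicit trigonometric interactions that distinguish all ensembles are constructed. On the other hand, finitely many observation times never suffice, and for an open set of momentum-dependent Hamiltonians some different ensembles share their hybrid statistical operator at all times.
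\end{abstract}

\maketitle

In the Hamiltonian theory of hybrid quantum-classical (QC) systems, a pure state consists of a classical phase-space point and a ray in a Hilbert space \cite{Elze,Radonjic,Alonso11}. A statistical ensemble is a probability distribution of such pairs. In quantum mechanics most of the information in a distribution of rays is unobservable, because predictions depend only on its statistical operator. We ask how much of this information becomes observable when the quantum system acts on a classical one.

Buri\'c {\it et al.} \cite{Buric} assumed that all probability densities on the hybrid phase space are physically distinct. In support, they showed that the equations for the hybrid and quantum statistical operators are not closed. Salcedo \cite{Salcedo} exhibited decompositions of one mixed state that evolve differently, and suggested that such a dynamics would presumably reveal the decomposition of any mixture. Elze \cite{Elze2} described the accompanying enlargement of the algebra of observables. Alonso {\it et al.} \cite{Alonso23} derived the full hierarchy of equations for the quantum moments of the density and proposed finite truncations of it. Related consequences for gravity and for signaling are treated in \cite{Fedida,Camalet}. These results show that {\it some} ensembles with equal statistical operators can be told apart. They do not decide whether {\it all} can.

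The idea that nonlinear dynamics makes the decomposition of mixtures unique goes back to Mielnik and to Haag and Bannier \cite{Mielnik,Haag}, who let the experimenter choose among many external fields. In control theory, recovering a distribution from the history of a marginal is called ensemble observability, and criteria are known for linear systems \cite{Zeng}. Here the dynamics is nonlinear and there is a single autonomous Hamiltonian, with no controls. We prove the assumption of \cite{Buric} and the suggestion of \cite{Salcedo} for generic position-dependent couplings, in any finite number of classical and quantum dimensions. We know of no earlier uniqueness theorem of this kind for a fixed hybrid Hamiltonian.

We begin by recalling the hybrid dynamics and its ensembles. We then show what is determined by the motion of the classical subsystem and by that of the quantum subsystem, and treat an explicit family of Hamiltonians. Finally we construct ensembles that cannot be distinguished when the hypotheses are relaxed.

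\medskip
{\it Hamiltonian hybrid systems and their ensembles}

Set $\hbar=1$. The phase space is ${\cal M}={\cal M}_c\times{\cal M}_q$, where ${\cal M}_c=\mathbb R^{2k}$ and ${\cal M}_q$ is the space of rays of $\mathbb C^N$, with $k\ge1$ and $N\ge2$. Rays are represented by unit vectors $\psi$. For Hermitian operators we write
\begin{equation}
A(\psi)=\langle\psi|\hat A|\psi\rangle,\quad
\{A,B\}_\psi=-i\langle\psi|[\hat A,\hat B]|\psi\rangle ,
\end{equation}
where $\{\,,\}_\psi$ is the Poisson bracket on ${\cal M}_q$. A polynomial of degree at most $m$ is a linear combination of products of at most $m$ functions $A(\psi)$. Polynomials are dense in $C({\cal M}_q)$ by the Stone--Weierstrass theorem.

A smooth Hermitian operator function $\hat H(p,q)$, with expectation $H(p,q,\psi)$, generates the equations
\begin{equation}
\dot q=\partial_pH,\quad \dot p=-\partial_qH,\quad i\dot\psi=\hat H(p,q)\psi .
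\end{equation}
Their flow $\Phi_t$ is assumed to exist for all times. An ensemble is any Borel probability measure $\mu$ on ${\cal M}$, and $\mu_t$ denotes its image under $\Phi_t$. Its quantum moments are the operator-valued measures
\begin{equation}
\hat\rho^{(m)}(\Omega;t)=\int_{\Omega\times{\cal M}_q}
\big(|\psi\rangle\langle\psi|\big)^{\otimes m}d\mu_t,
\quad\Omega\subset{\cal M}_c .
\end{equation}
The moment of order zero is the classical marginal $\rho_c(t)$. The first moment is the hybrid statistical operator of \cite{Buric}, and its trace is $\rho_c(t)$. The statistical operator of the quantum subsystem is $\hat\rho(t)=\hat\rho^{(1)}({\cal M}_c;t)$.

Our uniqueness results concern the usual Ehrenfest Hamiltonians, written in mass-weighted coordinates as
\begin{equation}\label{H}
\hat H(p,q)=\tfrac12|p|^2+\hat W(q).
\end{equation}
The operator $\hat W$ contains the classical potential, the quantum Hamiltonian and the interaction. Fix any smooth $\hat W_0(q)\ge-C(1+|q|^2)$. Let ${\cal W}$ be the set of Hermitian $\hat W$ such that $\hat W-\hat W_0$ is bounded together with each of its derivatives. Energy conservation gives $|p|\le C'(1+|q|)$ on each trajectory, so all these flows are complete.

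With uniform convergence of each derivative, ${\cal W}$ is a complete metric space. A property is called {\it generic} if it holds on a countable intersection of open dense subsets of ${\cal W}$. By Baire's theorem, any Hamiltonian of the class then acquires the property after a suitable arbitrarily small change of $\hat W$.

\medskip
{\it Ensembles and the motion of the classical subsystem}

We state the main result for a finite signed measure $\nu$, such as the difference of two ensembles.

{\bf Theorem 1.} {\it For generic $\hat W\in{\cal W}$ the following holds for every open interval $I$, every open $D\subset\mathbb R^k$ and every finite signed measure $\nu$ on ${\cal M}$. If the classical marginal of $\nu_t$ vanishes in the region $q\in D$ for all $t\in I$, then so does $\nu_t$ itself. In particular, two ensembles with the same $\rho_c(t)$ on some time interval are equal.}

The mechanism is as follows. A weak, fine grating $\delta\hat A\cos\lambda q_1$ shifts the momentum $p_1$ by about $-\delta A(\psi)\cos(\lambda q_1)/p_1$. It therefore imprints $A(\psi)$ on the classical distribution as a static ripple. Ripples already present in the ensemble travel with the particles and average out in time. Lemma 1 makes this precise, by the standard device of oscillating test functions with correctors. Lemma 2 deals with particles that do not move.

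The derivative along trajectories is
\begin{equation}
L_W=\partial_t+p\cdot\partial_q-\partial_qW\cdot\partial_p+\{\,\cdot\,,W\}_\psi .
\end{equation}
A {\it window} is a set
\begin{equation}
O=\{(t,p,q):\ t\in I',\ q\in D',\ \pm p_j>0\},
\end{equation}
where the index $j$ and the sign are fixed, and $I'$ and $D'$ are a bounded open interval and a bounded open box with rational endpoints. There are countably many windows.

{\bf Lemma 1.} {\it Fix a window $O$, a polynomial $F(\psi)$, a Hermitian $\hat A$, a function $g\in C_c^\infty(O)$ and $\varepsilon>0$. Consider those $\hat W$ for which there are complex functions $h\in C_c^\infty(O)$ and $u\in C_c^\infty(O\times{\cal M}_q)$ with
\begin{equation}\label{approx}
\big\|AF\,\partial_{p_j}g-hF-L_Wu\big\|_\infty<\varepsilon .
\end{equation}
They form an open dense subset of ${\cal W}$.}

{\it Proof.} For fixed $h$ and $u$ the left side of (\ref{approx}) is continuous in $\hat W$, so the set is open.

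To prove density, take $j=1$, fix $\hat W$ and an integer $n\ge2$, and put
\begin{equation}
\hat W_\lambda=\hat W+\delta\hat A\cos\theta,\quad
\theta=\lambda q_1,\quad\delta=\lambda^{1-n}.
\end{equation}
As $\lambda\to\infty$, the perturbation tends to zero together with its first $n-2$ derivatives. Since $n$ is arbitrary, it suffices to verify (\ref{approx}) for $\hat W_\lambda$ with $\lambda$ large. Write $L=L_W$. The perturbed operator is
\begin{equation}\label{Ll}
L_\lambda=L+\delta\lambda A\sin\theta\,\partial_{p_1}
+\delta\cos\theta\,\{\,\cdot\,,A\}_\psi .
\end{equation}
Define $v_0=gF$ and $v_{l+1}=(i/p_1)Lv_l$. These functions do not depend on $\lambda$. They belong to $C_c^\infty(O\times{\cal M}_q)$ because $p_1\neq0$ on $O$. Set
\begin{equation}
v=e^{i\theta}\sum_{l=0}^{n-1}\lambda^{-l-1}v_l,\qquad
h_0=ip_1g\,e^{i\theta}.
\end{equation}
Since $L(e^{i\theta}v_l)=e^{i\theta}(i\lambda p_1v_l+Lv_l)$ and $ip_1v_{l+1}=-Lv_l$, the sum telescopes:
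\begin{equation}
Lv=h_0F+\lambda^{-n}e^{i\theta}Lv_{n-1}.
\end{equation}
Let $f=AF\,\partial_{p_1}g$. From (\ref{Ll}) and $\lambda^{-n}=\delta/\lambda$ we obtain, in the uniform norm,
\begin{equation}
L_\lambda v-h_0F=\delta\sin\theta\,e^{i\theta}f+{\cal O}(\delta/\lambda).
\end{equation}
Now $-2i\sin\theta\,e^{i\theta}=1-e^{2i\theta}$. The second harmonic is removed by $w=e^{2i\theta}f/(2i\lambda p_1)$, which satisfies $L_\lambda w=e^{2i\theta}f+{\cal O}(1/\lambda)$ because $\delta\le1/\lambda$. Hence
\begin{equation}
L_\lambda\Big(w-\frac{2i}{\delta}v\Big)+\frac{2i}{\delta}h_0F
=f+{\cal O}(1/\lambda),
\end{equation}
which gives (\ref{approx}) for large $\lambda$. $\square$

Call a ray $\psi$ a {\it rest state at $q$} if it exerts no force while the classical subsystem stays at $q$, that is, if
\begin{equation}\label{rest}
\langle\psi|e^{it\hat W(q)}\,\partial_j\hat W(q)\,e^{-it\hat W(q)}|\psi\rangle=0
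\end{equation}
for all $t$ and $j=1,\dots,k$.

{\bf Lemma 2.} {\it For generic $\hat W$ there is at most one rest state at each $q$.}

{\it Proof.} Consider the tuple $(\hat K,\hat G_1,\dots,\hat G_k)$ with $\hat K=\hat W(q)$ and $\hat G_j=\partial_j\hat W(q)$. If there are two rest states at $q$, then $\hat K$ has linearly independent eigenvectors $a,b$ such that one of the following holds for all $j$:

(i) $a\perp b$ and $\langle a|\hat G_j|b\rangle=0$;

(ii) $a\perp b$ and $G_j(a)=G_j(b)=0$;

(iii) $a\not\perp b$ and $G_j(a)=G_j(b)=0$.

\noindent Indeed, if both rest states are eigenvectors we have (ii) or (iii). If one is not, let $a,b$ be its nonzero spectral components with the largest and the smallest eigenvalue. Only this pair contributes to the highest frequency in (\ref{rest}), which gives (i).

Each condition defines a semialgebraic set of tuples, and we bound its codimension. The triples formed by $\hat K$ and two orthogonal eigenrays depend on
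\[
(2N-2)+(2N-4)+2+(N-2)^2=N^2
\]
real parameters, as many as $\hat K$ alone. Cases (i) and (ii) each impose $2k$ independent real linear conditions on the $\hat G_j$. Their codimension is thus at least $2k\ge k+1$.

In case (iii), $\hat K$ is scalar on the plane spanned by $a$ and $b$. The pairs formed by $\hat K$ and such a plane depend on $4(N-2)+1+(N-2)^2=N^2-3$ parameters. The two rays add four parameters, and there are again $2k$ independent conditions. The codimension is therefore at least $\max(3,2k-1)\ge k+1$.

Let $\Sigma$ be the closure of the union of the three sets. Closure preserves the dimension of a semialgebraic set, so $\Sigma$ is a finite union of manifolds of codimension at least $k+1$ \cite{BCR}. The $\hat W$ whose tuples avoid $\Sigma$ for all $q$ in a given closed ball form an open set.

To see that this set is dense, add to $\hat W$ the function $\hat B_0+\sum_jq_j\hat B_j$, multiplied by a fixed cutoff equal to one near the ball. A point $q$ of the ball and a prescribed tuple at $q$ determine $(\hat B_0,\dots,\hat B_k)$ smoothly. The coefficients for which $\Sigma$ is met thus form a smooth image of a set of dimension at most $k+\dim\Sigma<(k+1)N^2$. They have measure zero, so arbitrarily small coefficients avoid $\Sigma$. Countably many balls cover $\mathbb R^k$. $\square$

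{\it Proof of Theorem 1.} Fix a basis of Hermitian operators. For each window $O$ fix a countable subset of $C_c^\infty(O)$ that is dense in the $C^1$ norm. Intersect the sets of Lemma 1 over all windows, all these $g$, all basis elements $\hat A$, all monomials $F$ in the basis expectations and all rational $\varepsilon>0$. Intersect also with the set of Lemma 2. Let $\hat W$ lie in the resulting generic set.

Let $\nu$ satisfy the hypothesis, and take a window with $I'\subset I$ and $D'\subset D$, say with $p_1>0$. For continuous functions with compact support in $O\times{\cal M}_q$ define
\begin{equation}
\ell(u)=\int dt\int u\,d\nu_t .
\end{equation}
Then $|\ell(u)|\le|I'|\,\|\nu\|\,\|u\|_\infty$, where $\|\nu\|$ is the total variation. For smooth $u$ we have $\ell(L_Wu)=0$, because $L_Wu$ is a total derivative along each trajectory.

We show by induction on the degree of the monomial $F$ that
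\begin{equation}\label{ind}
\ell(hF)=0\quad\text{for all }h\in C_c^\infty(O).
\end{equation}
For $F=1$ this is the hypothesis. If it holds for $F$, then (\ref{approx}) gives $\ell(AF\,\partial_{p_1}g)=0$, first for the chosen $g$ and then for all $g\in C_c^\infty(O)$. Given $h$, extend it by zero and take
\[
g(p_1)=\int_{p_1-R}^{p_1}h(p_1')\,dp_1',\qquad R>0,
\]
with the other variables held fixed. This function lies in $C_c^\infty(O)$, so
\begin{equation}
\ell\big(h(p_1)AF\big)=\ell\big(h(p_1-R)AF\big).
\end{equation}
As $R\to\infty$, the right side tends to zero by dominated convergence. This proves (\ref{ind}) for $AF$. For a window with $p_1<0$ one lets $R\to-\infty$ instead.

Polynomials are dense in $C({\cal M}_q)$ and $\nu_t$ is weakly continuous in $t$. Applying (\ref{ind}) to all such windows, we find that $\nu_t$ vanishes on $\{q\in D,\ p\ne0\}$ for every $t\in I$.

Now let $t_0\in I$, and let $S$ be the part of the support of $\nu_{t_0}$ with $q\in D$. The flow carries supports to supports, so a trajectory that is in $S$ at time $t_0$ has $p(t)=0$ for $t$ near $t_0$. Its position is then constant, and (\ref{rest}) holds for small $t$, hence for all $t$ by analyticity. By Lemma 2 the projection onto ${\cal M}_c$ is injective on $S$. The $\nu_{t_0}$-measure of a compact subset of $S$ therefore equals the marginal measure of its projection, which is zero. Thus $\nu_{t_0}$ vanishes in the region $q\in D$. $\square$

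For generic $\hat W$, any two different ensembles consequently have different classical marginals, and so different hybrid statistical operators, on an open dense set of times. This holds however many of their quantum moments agree initially.

By the Hahn--Banach theorem there is also a dual statement. For any open interval $I$, the linear span of the evolved classical observables
\begin{equation}
f\circ\Phi_t,\qquad f\in C_c^\infty({\cal M}_c),\quad t\in I,
\end{equation}
is uniformly dense in $C_0({\cal M})$. The enlargement of the set of observables described in \cite{Elze2} is thus as large as possible, even before products or brackets are taken.

\medskip
{\it Mixtures and the evolution of the quantum subsystem}

Suppose next that the classical subsystem starts at a known point $z_0=(p^0,q^0)$, while the quantum state is drawn from an unknown probability measure $\sigma$ on ${\cal M}_q$. This is the setting of \cite{Salcedo}. The operator $\hat\rho(0)$ gives only the first moment of $\sigma$, but its evolution gives all the others.

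{\bf Theorem 2.} {\it Fix $z_0$ with $p^0\ne0$. For generic $\hat W\in{\cal W}$, the Taylor coefficients of $\hat\rho(t)$ at $t=0$ determine $\sigma$. So do those of the mean position $\int q\,d\mu_t$.}

{\it Proof.} We may assume $q^0=0$ and $p_1^0=v\ne0$. For Hermitian $\hat B$, let $B_n(\psi)$ be the $n$th time derivative of $B$ at $t=0$ along the trajectory starting at $(z_0,\psi)$. The Taylor coefficients of $\hat\rho(t)$ give all the numbers $\int B_n\,d\sigma$.

Fix $\hat A$, $\hat B$, $m\ge1$ and $\eta>0$. We claim that, for an open dense set of $\hat W$, the function $\{B,A^m\}_\psi$ lies at uniform distance less than $\eta$ from the span of the $B_n$. The set is open because each $B_n$ depends continuously on finitely many derivatives of $\hat W$ at $0$.

For density, fix $\hat W$ and $r\ge2$, and put
\begin{equation}
\hat W_\epsilon=\hat W-\frac{q_1^r}{r\epsilon^r}\,\chi(q/\epsilon^{r+1})\,\hat A ,
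\end{equation}
where $\chi\in C_c^\infty(\mathbb R^k)$ equals one near $0$. The perturbation and its first $r-1$ derivatives are ${\cal O}(\epsilon)$. The cutoff does not affect derivatives at $t=0$, so we omit it. In the variables $s=t/\epsilon$ and $x=q/\epsilon$ the equations of motion are
\begin{align}
x'&=p,\qquad p'=A\,x_1^{r-1}e_1-\epsilon\,(\partial_qW)(\epsilon x,\psi),\nonumber\\
i\psi'&=\epsilon\big[\hat W(\epsilon x)-x_1^r\hat A/r\big]\psi ,
\end{align}
where $e_1$ is the first coordinate vector. For the potential $\hat W_\epsilon$ we therefore have
\begin{equation}\label{Bn}
\epsilon^{mr}B_{mr+1}=\frac{d^{mr}}{ds^{mr}}
\Big[\{B,W\}_\psi-\frac{x_1^r}{r}\{B,A\}_\psi\Big]_{s=0}.
\end{equation}
The right side is smooth in $(\epsilon,\psi)$, including at $\epsilon=0$.

At $\epsilon=0$ the state $\psi$ and the first term in the bracket are constant in $s$, and $x_1''=Ax_1^{r-1}$. The solution is $x_1=vs\,\beta(y)$, where $y=Av^{r-2}s^r$ and $\beta(y)=\sum_lb_ly^l$. Here $b_0=1$, and $lr(lr+1)b_l$ is the coefficient of $y^{l-1}$ in $\beta^{r-1}$. By induction all $b_l$ are positive. The coefficient of $s^{mr}$ in $x_1^r$ is thus a nonzero constant times $A^{m-1}$.

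As $\epsilon\to0$, (\ref{Bn}) therefore tends uniformly to a nonzero multiple of $A^{m-1}\{B,A\}_\psi=\{B,A^m\}_\psi/m$. Since $r$ is arbitrary, the claim follows.

Intersect these sets over all $m$, all rational $\eta>0$, and all $\hat A,\hat B$ in a countable dense set. For $\hat W$ in the intersection, suppose that $\sigma$ and $\tilde\sigma$ give the same Taylor coefficients. By polarization the powers $A^m$ span all polynomials. Hence $\sigma-\tilde\sigma$ annihilates $\{B,F\}_\psi$ for every $\hat B$ and every polynomial $F$. Unitary maps preserve the space of polynomials, so
\[
\frac{d}{ds}\int F(e^{-is\hat B}\psi)\,d(\sigma-\tilde\sigma)=0 .
\]
Thus $\sigma-\tilde\sigma$ is unitarily invariant. Its total mass is zero, so it vanishes.

For the mean position, the same scaling shows that $\epsilon^{mr}$ times the derivative of order $mr+1$ of $q_1(t)$ at $t=0$ tends to a nonzero multiple of $A^m$. The same Baire argument then shows that $\sigma-\tilde\sigma$ annihilates every polynomial. $\square$

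\medskip
{\it An explicit family of hybrid systems}

The generic statements do not name a particular Hamiltonian, and their proofs use perturbations on arbitrarily fine scales. Such fine structure is not necessary. Take $k=1$, and let a constant force drive the particle through a quasiperiodic field:
\begin{equation}\label{model}
\hat H=\frac{p^2}{2}-q+\hat V(q),\quad
\hat V=\hat H_0+\sum_{j=1}^{d}\hat A_j\cos\omega_jq .
\end{equation}
Here $\hat H_0$ is any Hermitian operator, $d=N^2-1$, and the $\hat A_j$ form a basis of the traceless Hermitian operators. The $\omega_j$ are rationally independent, and $\sum_j|\omega_j|\,\|\hat A_j\|<1$. For a qubit one may take
\[
\hat V=\hat H_0+\tfrac15\big(\hat\sigma_x\cos q
+\hat\sigma_y\cos\sqrt2q+\hat\sigma_z\cos\sqrt3q\big).
\]

{\bf Theorem 3.} {\it For the Hamiltonian (\ref{model}), the marginals $\rho_c(t)$, $t>0$, determine the ensemble. Among compactly supported ensembles, any open time interval suffices.}

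{\it Proof.} The acceleration $\dot p$ is bounded below by a positive constant. So each trajectory passes every sufficiently large $q$ exactly once with $t>0$ and $p>0$. Denote the time, momentum and state at such a passage by $t(q)$, $p(q)$ and $\psi(q)$.

For $h\in C_c((0,\infty)^2)$ and $\chi\in C_c(\mathbb R)$, the substitution $dq=p\,dt$ gives
\begin{align}
&\int dt\int p\,h(t,p)\chi(q)\,d\rho_c(t)\nonumber\\
&\qquad=\int dq\,\chi(q)\int h\big(t(q),p(q)\big)\,d\mu ,
\end{align}
where trajectories with no such passage at $q$ contribute zero. The last inner integral is continuous in $q$. Hence the marginals determine the distribution of $(t(q),p(q))$ for every $q$. The total mass of this distribution tends to one as $q\to\infty$.

We next label trajectories by their behavior at infinity. For $q\ge1$ define a unitary $\hat U(q)$, the same for all trajectories, by
\[
i\hat U'=(2q)^{-1/2}\,\hat V\hat U,\qquad\hat U(1)=1 .
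\]
Put $\hat Y=\hat U^\dagger\hat V\hat U$, $\phi(q)=\hat U^\dagger(q)\psi(q)$ and $\tau(q)=t(q)-\sqrt{2q}$. On a trajectory of energy $E$,
\begin{equation}\label{energy}
\tfrac12p(q)^2-q=E-Y\big(q,\phi(q)\big).
\end{equation}
Consequently $\tau'=\kappa$ and $i\phi'=\kappa\hat Y\phi$, where
\begin{equation}
\kappa=\big[2\big(q+E-Y(q,\phi)\big)\big]^{-1/2}-(2q)^{-1/2}.
\end{equation}
For fixed $E$, both $\kappa$ and its Lipschitz constant in the unit vector $\phi$ are ${\cal O}(q^{-3/2})$. The limits $\tau_\infty$ and $\phi_\infty$ therefore exist.

The values $\tau_\infty$ and $E$ and the ray of $\phi_\infty$ determine the trajectory. Indeed, for two trajectories with the same data, choose the phases so that the limit vectors agree. Integration from infinity gives
\[
\sup_{q\ge R}\|\phi-\tilde\phi\|\le CR^{-1/2}\sup_{q\ge R}\|\phi-\tilde\phi\| .
\]
So $\phi=\tilde\phi$ for large $q$, and then $t(q)$ and $p(q)$ agree as well. An injective Borel map between Polish spaces carries Borel sets to Borel sets \cite{Kechris}. It is therefore enough to determine the joint distribution of the asymptotic data.

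Choose $R_n\to\infty$ such that $\hat U(R_n)$ converges to some $\hat U_*$, and let $a\in[-1,1]^d$. By Kronecker's theorem, segments of the line $(\omega_1q,\dots,\omega_dq)$ become dense in the torus as their length grows, uniformly in their starting point. Hence there are $q_n\in[R_n,R_n+R_n^{1/4}]$ with $\cos\omega_jq_n\to a_j$ for every $j$. Since $\|\hat U'\|={\cal O}(q^{-1/2})$, we also have $\hat U(q_n)\to\hat U_*$.

Put $\xi=\hat U_*\phi_\infty$ and $E'=E-H_0(\xi)$. Along the sequence $q_n$, the quantity (\ref{energy}) tends to $E'-\sum_ja_jA_j(\xi)$ on every trajectory. By dominated convergence, the marginals determine
\begin{equation}
\int\exp\Big[i\alpha\tau_\infty+i\beta E'
-i\beta\sum_ja_jA_j(\xi)\Big]d\mu
\end{equation}
for all real $\alpha,\beta$ and all $a\in[-1,1]^d$. The $A_j$ are bounded, so this expression is entire in $a$ and is determined for all real $a$. We thus know the characteristic function of $(\tau_\infty,E',A_1(\xi),\dots,A_d(\xi))$ wherever $\beta\ne0$, and by continuity everywhere. These variables determine the asymptotic data, which proves the first assertion.

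If $\mu$ has compact support, then $\int e^{i(\alpha p+\beta q)}d\mu_t$ is real analytic in $t$, because the flow is real analytic. Equality of the marginals on an interval then extends to all times. $\square$

\medskip
{\it Ensembles that cannot be distinguished}

Theorem 1 does not hold for every interaction. If $\hat W(q)$ is diagonal in a fixed basis, the relative phases of $\psi$ never affect the classical motion. We now show that the other features of the theorem are needed as well. In this part $\hat H(p,q)$ need not have the form (\ref{H}).

First, the time interval cannot be replaced by finitely many instants, even if higher moments are measured.

{\bf Proposition 1.} {\it For any $\hat H$, any $m$ and any times $t_1,\dots,t_J$, there are two different smooth compactly supported probability densities whose moments of order at most $m$ agree at all these times.}

{\it Proof.} The Laplacian $\Delta$ of ${\cal M}_q$ is the Casimir operator of the unitary action. It therefore preserves the finite-dimensional space of polynomials of degree at most $m$. Substituting $\Delta$ into its characteristic polynomial on that space gives a differential operator $P$, nonzero at every point, that annihilates all $u=f(p,q)F(\psi)$ with $\deg F\le m$. Transporting $P$ by the flow gives operators $P_j$ that annihilate the functions $u\circ\Phi_{t_j}$.

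These operators have a nonzero common left multiple on some open set, by a classical counting argument \cite{Ore}. Let $P,P'$ be nowhere zero operators of order at most $r$ on a coordinate domain of dimension $e$. For operators $R,R'$ of order at most $n$, the equation $RP=R'P'$ is a linear algebraic system with smooth coefficients. It has $\binom{n+r+e}{e}$ equations and $2\binom{n+e}{e}$ unknowns, so for large $n$ it is underdetermined. Near a point of maximal rank it has a smooth nonvanishing solution. On a smaller open set the common value $RP=R'P'$ is nowhere zero, since principal symbols multiply.

Repeating this step gives a nonzero real operator $T=R_1P_1=\dots=R_JP_J$ on some open set. Choose a real test function $w$ there such that $\varphi=T^*w\ne0$, where the adjoint refers to the Liouville measure $dM$. For every $u$ as above,
\[
\int\varphi\,(u\circ\Phi_{t_j})\,dM=\int w\,T(u\circ\Phi_{t_j})\,dM=0 .
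\]
This includes $u=1$. Let $\rho$ be a smooth compactly supported density that is positive on the support of $\varphi$. For small $\epsilon>0$ the densities $\rho\pm\epsilon\varphi$ have the required properties. $\square$

A second obstruction comes from gaps in the spectrum of $\hat H(p,q)$.

{\bf Proposition 2.} {\it Suppose that for all $(p,q)\in\Omega$ the operator $\hat H(p,q)$ has eigenvalues on both sides of an open interval $\Lambda$ and none in it. Let $0\ne\gamma\in C_c^\infty(\Lambda)$ be real, and let $G=\gamma^{(N-1+m)}$. Then $G(H)$ is a stationary signed density that does not vanish identically over any point of $\Omega$, while its moments of order at most $m$ vanish on $\Omega$.}

{\it Proof.} Stationarity follows from conservation of $H$ and $dM$. Over each point of $\Omega$ the range of $H$ contains $\Lambda$, so $G(H)$ is not identically zero there.

Expand $\psi$ in an eigenbasis of $\hat H(p,q)$, with coefficients $c_i$ and eigenvalues $E_i$. Under the invariant measure the numbers $x_i=|c_i|^2$ are uniformly distributed on the simplex, and the phases are uniform and independent of them. Averaging a polynomial of degree at most $m$ over the phases gives a combination of monomials $x^\alpha$ with $|\alpha|\le m$.

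The Hermite--Genocchi formula \cite{deBoor} states that the divided difference $\Gamma[E_1,\dots,E_N]$ of a smooth function $\Gamma$ is the integral of $\Gamma^{(N-1)}(\sum_ix_iE_i)$ over the simplex. Take $\Gamma=\gamma^{(m-|\alpha|)}$ and differentiate with respect to the nodes:
\begin{equation}
\int x^\alpha\,G\Big(\sum_ix_iE_i\Big)dx
=\partial_E^\alpha\,\Gamma[E_1,\dots,E_N].
\end{equation}
The right side is zero because $\Gamma$ vanishes near every $E_i$. $\square$

The hypothesis of Proposition 2 holds in a small neighborhood $\Omega$ of any point where $\hat H$ is not scalar. Given a bounded time interval, we can make $G(H)\,dM$ a finite measure by cutting it off outside a compact set containing all states that visit $\Omega$ during that interval. Thus Theorem 1, which is local in time and position, cannot also be made local in momentum.

For momentum-dependent couplings the obstruction can be global. Take $k=1$, $N=2$ and
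\begin{equation}\label{bad}
\hat H=(1+p^2+q^2)^2\,|1\rangle\langle1|+\hat V(p,q),
\end{equation}
where $\hat V$ is any smooth Hermitian function with bounded derivatives and $\sup\|\hat V\|<1/3$. The first term does not change $p^2+q^2$, so the flow is complete. Proposition 2 applies with $\Omega={\cal M}_c$ and $\Lambda=(1/3,2/3)$.

Over each $(p,q)$ the energy $H$ is uniformly distributed between the two eigenvalues, whose distance is at least $(1+p^2+q^2)^2-2/3$. Hence $G_0(H)$ is integrable on ${\cal M}$ for every $G_0\in C_c^\infty(\Lambda)$. Choose $G_0\ge|G|$. After a common normalization, $(G_0\pm G)(H)$ are two different smooth stationary ensembles with the same moments up to order $m$.

In particular, for $m\ge1$ these ensembles have the same hybrid statistical operator at all times. The expectation of \cite{Buric} that different densities lead to different evolutions of this operator therefore fails on the whole open family (\ref{bad}). Some restriction on the momentum dependence is needed even for a generic statement.

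\medskip
{\it Summary and discussion}

For generic Ehrenfest Hamiltonians (\ref{H}), the physical distinctness of all hybrid ensembles follows from the dynamics. It requires only that classical positions and momenta can be measured, at freely chosen times in a short interval, on separate samples of the ensemble. No description coarser than the full probability measure can then predict even the classical statistics exactly. With a sharp, moving classical initial state, the quantum statistical operator by itself generically separates all decompositions of a mixture. The models (\ref{model}) realize complete distinguishability with elementary interactions, and the models (\ref{bad}) show that it is not a property of the Hamiltonian formalism as such.

These are statements about exact data. They give no stability estimate, and they are compatible with the use of finitely many moments at finite precision \cite{Alonso23}. We have not treated infinite-dimensional quantum subsystems. A criterion that decides complete distinguishability for an arbitrary given Hamiltonian, such as an oscillator linearly coupled to a spin, remains to be found.

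\begin{thebibliography}{99}

\bibitem{Elze} H.-T. Elze, Phys. Rev. A {\bf 85}, 052109 (2012).

\bibitem{Radonjic} M. Radonji\'c, S. Prvanovi\'c, and N. Buri\'c, Phys. Rev. A {\bf 85}, 064101 (2012).

\bibitem{Alonso11} J. L. Alonso, A. Castro, J. Clemente-Gallardo, J. C. Cuch\'{\i}, P. Echenique, and F. Falceto, {\it Statistics and Nos\'e formalism for Ehrenfest dynamics}, arXiv:1104.2154.

\bibitem{Buric} N. Buri\'c, I. Menda\v s, D. B. Popovi\'c, M. Radonji\'c, and S. Prvanovi\'c, {\it Statistical ensembles in Hamiltonian formulation of hybrid quantum-classical systems}, arXiv:1209.6322.

\bibitem{Salcedo} L. L. Salcedo, {\it Statistical consistency of quantum-classical hybrids}, arXiv:1201.4237, Sec. III.

\bibitem{Elze2} H.-T. Elze, {\it Proliferation of observables and measurement in quantum-classical hybrids}, arXiv:1212.2380.

\bibitem{Alonso23} J. L. Alonso, C. Bouthelier-Madre, J. Clemente-Gallardo, D. Mart\'{\i}nez-Crespo, and J. Pomar, {\it Effective nonlinear Ehrenfest hybrid quantum-classical dynamics}, arXiv:2308.14440.

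\bibitem{Fedida} S. Fedida and A. Kent, {\it Mixture equivalence principles and post-quantum theories of gravity}, arXiv:2412.12288.

\bibitem{Camalet} S. Camalet, {\it Consequences of a dynamical no-signaling condition for classical-quantum interactions}, arXiv:2608.07245.

\bibitem{Mielnik} B. Mielnik, Commun. Math. Phys. {\bf 37}, 221 (1974); J. Math. Phys. {\bf 21}, 44 (1980).

\bibitem{Haag} R. Haag and U. Bannier, Commun. Math. Phys. {\bf 60}, 1 (1978).

\bibitem{Zeng} S. Zeng, S. Waldherr, C. Ebenbauer, and F. Allg\"ower, {\it Ensemble observability of linear systems}, arXiv:1507.01841.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, {\it Real Algebraic Geometry} (Springer, 1998), Chap. 2.

\bibitem{Kechris} A. S. Kechris, {\it Classical Descriptive Set Theory} (Springer, 1995), Theorem 15.1.

\bibitem{Ore} The common-multiple condition is due to O. Ore, Ann. Math. {\bf 32}, 463 (1931). For the counting method see M. Gromov, {\it Partial Differential Relations} (Springer, 1986), Sec. 2.3.8.

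\bibitem{deBoor} C. de Boor, {\it Divided differences}, Surv. Approx. Theory {\bf 1}, 46 (2005).

\end{thebibliography}

\end{document}
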